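# On the flux phase at half-filling: uniqueness and stability for interacting fermions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lieb, and Macris and Nachtergaele, proved that the canonical flux minimizes the energy of half-filled interacting fermions on graphs with enough reflection symmetry. We show that it is the only minimizer up to gauge, at every temperature including zero and for every interaction in their class. For square plaquettes we also prove that an arbitrary $U(1)$ flux costs at least $c\sum_p(1+\cos\Phi_p)$, with $c$ independent of the volume. For the Hubbard model $c$ is of order $t^4/(t+|U|+T)^3$, for all $U$ and all temperatures $T$. The main ingredient of this bound is a reflection inequality in which part of the hopping is first moved across the mirror.

## 1 Introduction

The purpose of this note is to strengthen the flux phase theorem of Lieb [1] and of Macris and Nachtergaele [2]. That theorem exhibits one optimal flux configuration. We show that there is no other, and we bound from below the cost of deviating from it. Neither result restricts the strength of the interaction. On a first reading it is enough to keep in mind the Hubbard model on a square torus.

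The background of the problem is described by Lieb and Loss [3]. Two questions are left open in [2]: whether the canonical flux can depend on the circuits used to define it, and whether a non-canonical flux can also be optimal. We answer both in the negative.

Let $\Lambda$ be a finite set of sites, each with $q\ge1$ fermion modes, and let

$$H(\phi)=\sum_{x,y\in\Lambda}\sum_{\sigma=1}^q t_{xy}\,c^\dagger_{x\sigma}c_{y\sigma}+H_{\rm int},\qquad t_{xy}=\overline{t_{yx}}=|t_{xy}|e^{i\phi_{xy}} .\tag{1.1}$$

The moduli are fixed, $t_{xx}=0$, and the pairs with $t_{xy}\ne0$ are the edges of a connected graph $\Gamma$. The interaction is self-adjoint and gauge invariant, that is, it commutes with every $n_x=\sum_\sigma c^\dagger_{x\sigma}c_{x\sigma}$. As in [1, 2], half-filling means that we work on the whole Fock space at zero chemical potential. We minimize

$$F_\beta(\phi)=-\beta^{-1}\log{\rm Tr}\,e^{-\beta H(\phi)},$$

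and $F_\infty(\phi)$ denotes the lowest eigenvalue of $H(\phi)$.

For a walk $\lambda$ of length $|\lambda|$, let $|t_\lambda|$ and $\omega(\lambda)$ be the products of $|t_{xy}|$ and of $e^{i\phi_{xy}}$ along it. The flux through a circuit $\gamma$ is defined by $e^{i\Phi_\gamma}=\omega(\gamma)$. Configurations with the same fluxes are related by a gauge transformation [3, Lemma 2.1].

**Definition 1.1 (Mirror).** A mirror is an involution $r$ of $\Lambda$, together with a partition $\Lambda=L\cup R$ with $rL=R$, having the following properties.

1. $|t_{rx,ry}|=|t_{xy}|$, and every edge between $L$ and $R$ has the form $\langle x,rx\rangle$. These edges, and the walks using them, are said to be *cut*.
2. Let $\theta$ be the antilinear $*$-automorphism with $\theta(c_{x\sigma})=c^\dagger_{rx,\sigma}$. There are self-adjoint gauge invariant operators $V,D_j$, supported in $L$, such that
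$$H_{\rm int}=V+\theta(V)-\sum_jD_j\,\theta(D_j).$$

The second property is the reflection positivity used in [1, 2]. It holds for the Hubbard term $U\sum_x(n_{x\uparrow}-\frac12)(n_{x\downarrow}-\frac12)$ with any real $U$, for nearest neighbor repulsion, and for antiferromagnetic exchange.

**Definition 1.2 (Canonical flux).** A circuit is *symmetric* if some mirror cuts it and maps it to itself. It then consists of a path $\lambda$ in $L$, the path $r\lambda$, and two cut edges. Its flux is *canonical* if $e^{i\Phi}=(-1)^{|\lambda|}$. This means $\Phi=0$ for length $2\bmod 4$ and $\Phi=\pi$ for length $0\bmod4$.

We use two assumptions.

**B1.** $\Gamma$ is bipartite.

**B2.** Every circuit is cut by some mirror. Equivalently, the edges cut by no mirror form a forest.

Section 3 shows that they follow from the assumptions A1 and A2 of [2].

**Theorem 1.3 (Uniqueness).** *Assume B1 and B2. There is a configuration $\phi^c$ with canonical flux through every symmetric circuit. For every $0<\beta\le\infty$,*

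$$F_\beta(\phi)>F_\beta(\phi^c)\quad\text{unless $\phi$ is gauge equivalent to $\phi^c$.}$$

The second theorem needs a local energy scale. Expand $H=\sum_Iv_Im_I$, where each $m_I$ is an ordered product, over the modes $(x,\sigma)$, of factors $1$, $c$, $c^\dagger$ or $c^\dagger c-\frac12$. Give these factors the degrees $0,1,1,2$, let $|I|$ be the total degree, and put

$$W=\max_{(x,\sigma)}\ \sum_{I\ni(x,\sigma)}3^{|I|}\,|v_I| .\tag{1.2}$$

The sum is over the monomials that involve the given mode. The number $W$ does not depend on $\phi$. For the Hubbard model on a $d$-dimensional torus with $|t_{xy}|=t$, it is $36dt+81|U|$.

**Theorem 1.4 (Stability).** *Let $\mathcal P$ be a set of vertex-disjoint squares (circuits of length four). Suppose that a family of mirrors permutes $\mathcal P$, and that each edge of these squares is cut by a member of the family. Then, for all $\phi$ and all $0<\beta\le\infty$,*

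$$F_\beta(\phi)-\min F_\beta\ \ge\ \frac{2^{-17}q}{(2W+\beta^{-1})^3}\sum_{p\in\mathcal P}|t_p|\,(1+\cos\Phi_p).\tag{1.3}$$

*In particular, consider a hypercubic torus in $d\ge2$ dimensions with even sides at least $4$ and $|t_{xy}|=t$, on which the coordinate reflections between sites are mirrors. Then*

$$F_\beta(\phi)-F_\beta(\phi^c)\ \ge\ c\sum_{\text{plaquettes }p}(1+\cos\Phi_p),\qquad c=\frac{2^{-18}\,q\,t^4}{d(d-1)\,(2W+\beta^{-1})^3}.\tag{1.4}$$

The closest earlier results concern the square lattice and rest on free fermion computations. Goller and Porta [4] proved that each zero-flux plaquette has a positive cost, for free fermions and fluxes in $\{0,\pi\}$. Bachmann, Goller and Porta [5] extended this to weak interactions. Zhang [6, Theorem 7.1] obtained a bound proportional to $1+\cos\Phi_p$ for free fermions in periodic $U(1)$ fields, by estimating the loss in a reflection inequality for determinants. Our gain, like Zhang's, comes from high imaginary frequencies, but no determinant formula is available for (1.1). We know of no earlier uniqueness theorem for the class of [2], and of no earlier bound like (1.4) for interacting fermions in a continuous gauge field.

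## 2 Proof of the Main Results

Fix a mirror. Its cut edges are disjoint, so a gauge transformation makes $t_{x,rx}=-|t_{x,rx}|$ on all of them. We use this gauge whenever a mirror has been fixed.

Let $\phi^L$ agree with $\phi$ on $L$ and on the cut edges, and satisfy $t_{rx,ry}=-t_{xy}$ for $x,y\in L$. Define $\phi^R$ in the same way, keeping $R$. Both have canonical flux through all circuits that are symmetric for this mirror.

The *folding* onto $L$ fixes $L$ and acts as $r$ on $R$. It maps walks to walks and shortens those that are cut. Hence a geodesic (a shortest path) contains at most one edge cut by a given mirror, and geodesics between sites of $L$ stay in $L$. We write $d(x,y)$ for the graph distance.

The inequality in the first lemma is due to [1, 2] and goes back to [7]. The case of equality is what we add.

**Lemma 2.1.** *For $0<\beta\le\infty$,*

$$F_\beta(\phi)\ge\tfrac12\big(F_\beta(\phi^L)+F_\beta(\phi^R)\big).\tag{2.1}$$

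*Suppose that equality holds. Let $x\neq y$ be sites of $L$ on cut edges, and let $k=d(x,y)$. Then, summing over the geodesics from $x$ to $y$,*

$$\sum_\lambda|t_\lambda|\,\omega(\lambda)=(-1)^k\sum_\lambda|t_\lambda|\,\omega(r\lambda).\tag{2.2}$$

**Proof.** We suppress spin indices.

*Step i): matrix form.* This is a version of the transformations in [2]. Let $\Pi$ be the parity operator on the Fock space of $L$. Let the fermion operators act on matrices $X$ over that space, with the Hilbert–Schmidt product, by

$$c_z:\ X\mapsto c_zX\Pi,\qquad c_{rz}:\ X\mapsto Xc_z\Pi\qquad(z\in L).$$

The anticommutation relations hold and the dimension is right, so this is the Fock representation. A number-conserving operator $O$ on $L$ acts as $X\mapsto OX$, and $\theta(O)$ acts as $X\mapsto XO^*$. The operator $c_z^\dagger c_{rz}$ acts as $X\mapsto c_z^\dagger Xc_z$. Therefore

$$H(\phi)X=AX+XB-\sum_iC_iXC_i^*,$$

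$$A=V+\sum_{z,w\in L}t_{zw}c_z^\dagger c_w,\qquad B=V-\sum_{z,w\in L}t_{rz,rw}c_z^\dagger c_w .$$

The $C_i$ are the $D_j$, together with $|t_{z,rz}|^{1/2}c_z$ and $|t_{z,rz}|^{1/2}c_z^\dagger$ for the cut edges. This family is closed under adjoints. Replacing $(A,B)$ by $(A,A)$ or $(B,B)$ gives $H(\phi^L)$ or $H(\phi^R)$.

*Step ii): an operator with one eigenvalue.* Fix a spin component and put

$$Y_A=\{\,{\rm ad}_A^k(c_x),\,c_y^\dagger\,\},\qquad {\rm ad}_A(O)=[A,O].$$

Let $Q=\sum_{z\in L}d(x,z)\,n_z$, and say that $O$ has grade $j$ if $[Q,O]=-jO$. The operator $V$ has grade $0$. The part of $A$ of highest grade is the sum of the terms $t_{zw}c_z^\dagger c_w$ with $d(x,w)=d(x,z)+1$, and it has grade $1$. Since $c_y^\dagger$ has grade $-k$,

$$Y_A=g_A+(\text{terms of negative grade}),\qquad g_A=(-1)^k\sum_\lambda|t_\lambda|\,\omega(\lambda).$$

The terms of negative grade strictly increase $Q$, so $Y_A-g_A$ is nilpotent. The same holds for $Y_B-g_B$, where $g_B=\sum_\lambda|t_\lambda|\,\omega(r\lambda)$. We must show that $g_A=g_B$.

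*Step iii): positive temperature.* The Dyson expansion gives

$${\rm Tr}\,e^{-\beta H(\phi)}=\sum_{n\ge0}\ \sum_{i_1,\dots,i_n}\int_{\beta>s_1>\dots>s_n>0}a\,\bar b\;ds,$$

$$a={\rm Tr}\,e^{-\beta A}\prod_{j=1}^ne^{s_jA}C_{i_j}e^{-s_jA},$$

where $b$ is the same expression with $B$. The Schwarz inequality yields (2.1).

In the case of equality, $a$ is a fixed nonzero multiple of $b$. By analyticity this holds for all complex $s_j$. Differentiating at $s=0$, we find that ${\rm Tr}\,e^{-\beta A}P(Y_A)$ is that same multiple of ${\rm Tr}\,e^{-\beta B}P(Y_B)$, for every polynomial $P$. If $g_A\neq g_B$, we can choose $P$ with $P(Y_A)=0$ and $P(Y_B)=1$. This gives ${\rm Tr}\,e^{-\beta B}=0$, which is absurd.

*Step iv): zero temperature.* We use the polar decomposition as in [8, 9]. Write a normalized ground state as $\xi u$, with $\xi\ge0$ and $u$ unitary. Put $\tilde B=uBu^*$ and $\tilde C_i=uC_iu^*$. Then

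$$F_\infty(\phi)=\tfrac12e(A,C)+\tfrac12e(\tilde B,\tilde C)+\tfrac12\sum_i\big\|\xi^{1/2}(C_i-\tilde C_i)\xi^{1/2}\big\|_2^2,$$

where $e(A,C)=2\,{\rm Tr}\,\xi^2A-\sum_i{\rm Tr}\,\xi C_i\xi C_i^*$. The variational principle gives $e(A,C)\ge F_\infty(\phi^L)$ and $e(\tilde B,\tilde C)\ge F_\infty(\phi^R)$, which proves (2.1).

In the case of equality the last sum vanishes, and

$$A\xi+\xi A-\sum_iC_i\xi C_i^*=F_\infty(\phi^L)\,\xi,\tag{2.3}$$

with a similar equation for $\tilde B,\tilde C_i$. Let $E$ be the projection onto the range of $\xi$. Compressing (2.3) to the kernel of $\xi$ gives $(1-E)C_iE=0$. Since the family is closed under adjoints, $E$ commutes with each $C_i$. By (2.3) it then commutes with $A$. Likewise it commutes with $\tilde C_i$ and $\tilde B$.

It follows that $C_iE=\tilde C_iE$. Subtract the two eigenvalue equations and put $\delta=\frac12(F_\infty(\phi^L)-F_\infty(\phi^R))$. We find that $(A-\tilde B-\delta)E$ anticommutes with $\xi$. Since $\xi$ is positive definite on its range, $(A-\tilde B)E=\delta E$. Thus $Y_A$ and $uY_Bu^*$ agree on a common nonzero invariant subspace, and $g_A=g_B$. ∎

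The sums in (2.2) can vanish by cancellation, as happens across the diagonal of a square with flux $\pi$. The next proof shows that no cancellation occurs where the identity is needed.

**Proof of Theorem 1.3.** Let $\mathcal M$ be the set of configurations that minimize $F_\beta$ for at least one $\beta\le\infty$. By compactness, each $F_\beta$ has a minimizer. If $\phi\in\mathcal M$, then (2.1) is an equality for the corresponding $\beta$ and for every mirror. Hence $\phi^L,\phi^R\in\mathcal M$, and (2.2) holds.

Call a closed walk *ambiguous* if its value of $\omega$ is not constant on $\mathcal M$. A symmetric circuit that is not ambiguous has canonical flux throughout $\mathcal M$, because it does so in $\phi^L$. It therefore suffices to show that no closed walk is ambiguous.

Suppose otherwise, and let $\gamma$ be a shortest ambiguous closed walk, of length $\ell$. By B1, $\ell$ is even. Every arc of $\gamma$ of length at most $\ell/2$ is a geodesic, since a shortcut would split $\gamma$ into two shorter closed walks. In particular $\gamma$ is a circuit, and no such arc contains two edges cut by the same mirror. So:

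$(*)$ *A mirror that cuts a shortest ambiguous closed walk cuts it in exactly two edges, and these are antipodal.*

By B2 some mirror $r$ cuts $\gamma$, say in $\langle x,rx\rangle$ and $\langle y,ry\rangle$ with $x,y\in L$. Put $k=d(x,y)=\ell/2-1$. For geodesics $\lambda_1,\lambda_2$ from $x$ to $y$, let $[\lambda_1,\lambda_2]$ be the closed walk that follows $\lambda_1$, crosses to $ry$, follows $r\lambda_2$ backwards, and crosses to $x$. Then $\gamma=[\lambda,\lambda']$ for some geodesics $\lambda,\lambda'$. Every $[\lambda_1,\lambda_2]$ differs from $\gamma$ by closed walks of length $2k<\ell$. So it too is a shortest ambiguous walk.

We claim that $\omega(\lambda_1)=\omega(\lambda_2)$ for all $\phi\in\mathcal M$.

The $i$-th edges of $\lambda_1$ and $\lambda_2$ are antipodal to the same edge of $r\lambda$, in $[\lambda_1,\lambda]$ and in $[\lambda_2,\lambda]$ respectively. By $(*)$ they are cut by the same mirrors. Consequently the sites $\lambda_1(i)$ and $\lambda_2(i)$, reached after $i$ steps, lie on the same side of every mirror. A geodesic $\nu_i$ between them is therefore uncut. By B2 it is the unique path joining them in the forest of uncut edges.

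Let $\square_i$ be the closed walk formed by $\nu_{i-1}$, $\nu_i$ and the two $i$-th edges. If these edges are uncut, $\square_i$ lies in the forest, and $\omega(\square_i)=1$.

If they are cut by a mirror $r'$, then $\nu_i=r'\nu_{i-1}$. So $\square_i$ is either trivial or a symmetric circuit of length $2|\nu_i|+2$. The number $|\nu_i|$ is even by B1, and

$$|\nu_i|=|\nu_{i-1}|\le\min\{2(i-1),\,2(k-i)\}\le k-1 .$$

Thus $\square_i$ is shorter than $\gamma$ and is not ambiguous. Its flux is canonical, so $\omega(\square_i)=(-1)^{|\nu_i|}=1$. Multiplying over $i$ proves the claim.

Applied to $\phi^R$, the claim also gives $\omega(r\lambda_1)=\omega(r\lambda_2)$. All terms on each side of (2.2) thus have the same phase, and $\omega(\lambda)=(-1)^k\omega(r\lambda')$. This says that $\omega(\gamma)=(-1)^k$ for every $\phi\in\mathcal M$, a contradiction. ∎

We turn to Theorem 1.4. An ordinary reflection erases the flux through a cut square and keeps no record of it. We will first move a small part of the hopping across the mirror. Two amplitudes with different phases are then added, and the modulus drops by an amount proportional to $1+\cos\Phi_p$. A second reflection restores the weakened edges in exchange for an on-site term, whose effect can be estimated for any interaction. These operations involve one oscillating mode in each short interval of imaginary time, so we use Grassmann variables.

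For a Gaussian Grassmann expectation with covariance $\langle\psi_i\bar\psi_j\rangle=\mathsf C_{ij}$ we use the following standard facts [10]. Covariances add when independent variables are added. For a matrix $K$ and external variables $\Psi,\bar\Psi$,

$$\langle e^{\bar\psi K\psi}G\rangle_{\mathsf C}=\det(1-\mathsf CK)\,\langle G\rangle_{(1-\mathsf CK)^{-1}\mathsf C},\qquad\langle e^{\bar\psi\Psi+\bar\Psi\psi}\rangle_{\mathsf C}=e^{\bar\Psi\mathsf C\Psi},\tag{2.4}$$

and consequently

$$\langle e^{(\bar\Psi+\bar\psi)K(\Psi+\psi)}\rangle_{\mathsf C}=\det(1-\mathsf CK)\,e^{\bar\Psi(K^{-1}-\mathsf C)^{-1}\Psi}.\tag{2.5}$$

Let $\beta<\infty$, and put

$$N=\lceil2\beta W\rceil,\qquad\tau=\beta/N,\qquad\text{so that}\quad(2W+\beta^{-1})^{-1}\le\tau\le(2W)^{-1}.\tag{2.6}$$

Divide $[0,\beta]$ into $N$ windows, and each window into $m$ slices, with $m$ a multiple of $4$. Let $M=Nm$ and $\epsilon=\beta/M$. For each mode introduce variables $\psi_{x\sigma k},\bar\psi_{x\sigma k}$, $1\le k\le M$, with covariance $\mathsf C_{kl}=\frac12{\rm sgn}(k-l)$. Different modes are independent.

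The *symbol* $O(\psi)$ of an operator $O$ is obtained by replacing the factors $c$, $c^\dagger$, $c^\dagger c-\frac12$ in its expansion by $\psi$, $\bar\psi$, $\bar\psi\psi$. Wick's theorem for the normalized trace ${\rm tr}$ says that

$$\langle O_M(\psi_M)\cdots O_1(\psi_1)\rangle={\rm tr}\,O_M\cdots O_1 .\tag{2.7}$$

Now $e^{-\epsilon H(\psi)}$ is the symbol of an operator $1-\epsilon H+O(\epsilon^2)$. Hence $\langle e^{-\epsilon\sum_kH(\psi_k)}\rangle$ tends to ${\rm tr}\,e^{-\beta H}$ as $m\to\infty$. Here and below, error terms may depend on the model and on $\beta$, but are uniform in $\phi$.

For a window $w$, let $f_w\in\mathbb C^M$ take the values $m^{-1/2}(1,i,-1,-i)$ on its four successive quarters and vanish elsewhere. Since $f_w$ has sum zero, $(\mathsf Cf_w)(k)=\sum_{l<k}f_w(l)+\frac12f_w(k)$. This vanishes outside $w$ and lies on the boundary of a square of side $\sqrt m/4$ with a corner at $0$. Direct summation gives

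$$f_w^*\,\mathsf Cf_{w'}=-\frac{im}8\,\delta_{ww'},\qquad|(\mathsf Cf_w)(k)|^2\le\frac m8 .\tag{2.8}$$

The *selected modes* are $\psi_{x\sigma w}=\sum_k\overline{f_w(k)}\,\psi_{x\sigma k}$ and $\bar\psi_{x\sigma w}=\sum_kf_w(k)\,\bar\psi_{x\sigma k}$. For an edge $e$ put $\mu_e=|t_e|\tau/8$. By (2.6), $\mu_e\le\frac1{16}$.

**Definition 2.2.** A *decorated configuration* $\mathcal D$ consists of phases $\phi$, numbers $\zeta_{xy}=\overline{\zeta_{yx}}$ on the edges, numbers $h_x\ge0$ on the sites, and a set $\mathcal Q\subset\mathcal P$ of *marked* squares. We require:

- $|\zeta_e|\le1$, and $\zeta_e=1$ unless $e$ belongs to an unmarked square of $\mathcal P$;
- $h_x=0$ on the marked squares;
- $h_x+\frac12\sum_{e\ni x}\mu_e^2(1-|\zeta_e|^2)\le\frac12$ for every $x$.

We associate with $\mathcal D$ the quantity $Z(\mathcal D)=\langle e^S\rangle$, where

$$S=-\epsilon\sum_kH(\psi_k)-\epsilon\sum_{x,y,\sigma,w}t_{xy}(\zeta_{xy}-1)\,\bar\psi_{x\sigma w}\psi_{y\sigma w}+\frac{8i}m\sum_{x,\sigma,w}h_x\,\bar\psi_{x\sigma w}\psi_{x\sigma w}.$$

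Thus the hopping amplitude is $t_{xy}\zeta_{xy}$ on the selected modes and $t_{xy}$ on the modes orthogonal to them. We also put

$$\Omega(\mathcal D)=\frac12\sum_xh_x+\frac14\sum_e\mu_e^2(1-|\zeta_e|^2)+\frac1{64}\sum_{p\in\mathcal Q}|1+e^{i\Phi_p}|^2\prod_{e\in p}\mu_e ,$$

$$\mathcal G(\mathcal D)=|Z(\mathcal D)|\,e^{qN\,\Omega(\mathcal D)},\qquad\mathcal N(\mathcal D)=\#\{e:\zeta_e\ne1\}+5|\mathcal Q| .$$

**Lemma 2.3.** *If $\mathcal N(\mathcal D)>0$, there are decorated configurations $\mathcal D^L,\mathcal D^R$ with*

$$\mathcal G(\mathcal D)^2\le\mathcal G(\mathcal D^L)\,\mathcal G(\mathcal D^R),\qquad\mathcal N(\mathcal D^L)+\mathcal N(\mathcal D^R)<2\,\mathcal N(\mathcal D).$$

**Proof.** Choose a mirror of the family that cuts a marked square or an edge with $\zeta_e\neq1$. A prime will denote the variable at the reflected site.

*Step i): the Schwarz inequality.* Following [11], define an antilinear, order-reversing map $\Theta$ on functions of the left variables by $\Theta\psi=-\bar\psi'$ and $\Theta\bar\psi=\psi'$. For any matrix $K$,

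$$\Theta(\bar\psi K\psi)=-\bar\psi'K^*\psi'.\tag{2.9}$$

In particular $\Theta$ agrees with $\theta$ on symbols of number-conserving operators. Suppose the left variables have covariance $\mathsf C$ and the independent right variables have covariance $-\mathsf C^*$. Then $\langle F\,\Theta G\rangle=\langle F\rangle\overline{\langle G\rangle}$ for left elements $F,G$. Our $\mathsf C$ equals $-\mathsf C^*$, so this applies.

Let $S_L,S_R$ be even left elements. Let $F_{j\nu},G_{j\nu}$ be left elements of equal parity, and let $|u_{j\nu}|\le1$. Then

$$\Big|\Big\langle e^{S_L+\Theta S_R}\prod_j\sum_\nu u_{j\nu}F_{j\nu}\Theta G_{j\nu}\Big\rangle\Big|^2\le\Big\langle e^{S_L+\Theta S_L}\prod_j\sum_\nu F_{j\nu}\Theta F_{j\nu}\Big\rangle\Big\langle e^{S_R+\Theta S_R}\prod_j\sum_\nu G_{j\nu}\Theta G_{j\nu}\Big\rangle .\tag{2.10}$$

To see this, expand the products, use $F_1\Theta G_1\,F_2\Theta G_2=F_1F_2\,\Theta(G_1G_2)$, and apply the Schwarz inequality to the resulting sum.

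We write $e^S$ in this form. The terms supported on one side go into $S_L$ or $\Theta S_R$. By (2.9), the two factors on the right of (2.10) then have phases $\phi^L$ and $\phi^R$, with $\zeta$ and $h$ copied from the side that is kept. We copy the marks of uncut squares in the same way. The factors $e^{\epsilon D_j\Theta D_j}$ have the required form and are reproduced on both sides.

It remains to treat the hopping on the cut edges. We do so separately for each spin and for each vector of an orthonormal basis of $\mathbb C^M$ containing the $f_w$. For a cut edge $e$, rescale the variables to $\Psi=(\epsilon|t_e|)^{1/2}\psi$, and likewise $\bar\Psi$. Put $P=\bar\Psi\Psi$. The factor to be considered is

$$\mathcal B_\zeta=e^{\zeta\bar\Psi\Psi'+\bar\zeta\bar\Psi'\Psi}=1+\zeta\,\bar\Psi\Theta\bar\Psi+\bar\zeta\,\Psi\Theta\Psi+|\zeta|^2P\,\Theta P .$$

On modes that are not selected, $\zeta=1$ and the factor is simply reproduced. On each edge there are $qN$ selected modes.

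*Step ii): a cut edge outside the marked squares.* Put

$$s=1-|\zeta_e|^2,\qquad\eta=\tfrac i2\mu_es,\qquad\delta=\tfrac14\mu_e^2s,\qquad\varkappa=1+\delta .$$

We compare $\mathcal B_\zeta$ with $\varkappa\tilde{\mathcal B}$, where

$$\tilde{\mathcal B}=e^{\eta P}\,\Theta(e^{\eta P})\,\mathcal B_1=(1+\eta P)\Theta(1+\eta P)+P\,\Theta P+\bar\Psi\Theta\bar\Psi+\Psi\Theta\Psi .$$

The part of $\varkappa\tilde{\mathcal B}-\mathcal B_\zeta$ built from $1$ and $P$ is a Hermitian form with matrix

$$\begin{pmatrix}\delta&\varkappa\bar\eta\\ \varkappa\eta&\delta+s+\varkappa|\eta|^2\end{pmatrix}.$$

Since $|\eta|^2=s\delta$, its determinant is $\delta^2(1-s)\ge0$. This part is therefore a sum of terms $F\Theta F$. Give them the coefficient $u=0$. Give the two odd terms of $\varkappa\tilde{\mathcal B}$ the coefficients $\zeta/\varkappa$ and $\bar\zeta/\varkappa$, and give $1$ and $|\zeta|^2P\Theta P$ the coefficient $1$. We have then written

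$$\mathcal B_\zeta=\sum_\nu u_\nu F_\nu\Theta F_\nu,\qquad\sum_\nu F_\nu\Theta F_\nu=\varkappa\tilde{\mathcal B}.$$

In both $\mathcal D^L$ and $\mathcal D^R$, the factor $\tilde{\mathcal B}$ sets $\zeta_e=1$ and raises $h$ by $\frac12\mu_e^2s$ at each endpoint. The last condition in Definition 2.2 is preserved. The contribution of $e$ to $\Omega$ rises from $\delta$ to $2\delta$, which pays for the factor $\varkappa^{qN}\le e^{qN\delta}$ in the bound on $|Z|$.

*Step iii): a cut marked square.* Its vertices are $x,y\in L$ and $rx,ry$. Opposite edges have equal moduli, because each pair is exchanged by a mirror. Let $\mu$ and $\mu'$ be the values of $\mu_e$ on the cut and the uncut pair.

Collect the rescaled variables at $x$ and $y$ into a two-component vector $\Psi$. The square contributes to $S$, for each selected mode,

$$\bar\Psi\Psi'+\bar\Psi'\Psi+\bar\Psi\mathsf A\Psi-\bar\Psi'\mathsf B\Psi',\qquad\mathsf A=\frac{\mu'}\mu\begin{pmatrix}0&a\\ \bar a&0\end{pmatrix},\quad\mathsf B=\frac{\mu'}\mu\begin{pmatrix}0&b\\ \bar b&0\end{pmatrix}.$$

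Here $a=-e^{i\phi_{xy}}$ and $b=e^{i\phi_{rx,ry}}$, so $|a-b|=|1+e^{i\Phi_p}|$. Put

$$\kappa=\frac{\mu^2}8,\qquad\mathsf X=\kappa(\mathsf A-\mathsf B),\qquad\rho=\frac{\mu^2\mu'^2}{64}\,|a-b|^2 .$$

Then $\mathsf X^2=\rho$, and $\rho$ is the contribution of the mark to $\Omega(\mathcal D)$.

Introduce auxiliary left variables $\chi,\bar\chi$ with covariance $\mathsf X$. By (2.4), the exponential of the above contribution is the $\chi$-expectation of

$$\exp\big[(\bar\Psi+\bar\chi)\Psi'+\bar\Psi'(\Psi+\chi)+\bar\Psi\mathsf A\Psi-\bar\Psi'(\mathsf B+\mathsf X)\Psi'\big].$$

This has the form required in (2.10), provided the reflected variables $\chi',\bar\chi'$ are given the covariance $-\mathsf X$.

In the second factor of (2.10), the only change is that $\mathsf B$ becomes $\mathsf B+\mathsf X$. In the first factor we integrate out $\chi$ and $\chi'$ by (2.5), with

$$K=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad\mathsf C=\begin{pmatrix}\mathsf X&0\\0&-\mathsf X\end{pmatrix},\qquad(K^{-1}-\mathsf C)^{-1}=\frac1{1+\rho}\begin{pmatrix}-\mathsf X&1\\1&\mathsf X\end{pmatrix}.$$

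The determinant is $(1+\rho)^2$. The cut edges acquire $\zeta=(1+\rho)^{-1}$, and $\mathsf A$ becomes $\mathsf A-\mathsf X/(1+\rho)$.

We leave this square unmarked in $\mathcal D^L$ and $\mathcal D^R$. The conditions of Definition 2.2 hold, since $h=0$ at its corners and $\mu,\mu'\le\frac1{16}$.

In both configurations, the phase $a$ or $b$ on the two uncut edges has been replaced, on the selected modes, by a convex combination of $a$ and $b$. The weight $v$ of the other phase is $\kappa/(1+\rho)$ or $\kappa$. So on these edges

$$1-|\zeta|^2=v(1-v)\,|a-b|^2\ge\tfrac12\kappa\,|a-b|^2 .$$

Together the two edges contribute at least $\frac14\mu'^2\kappa|a-b|^2=2\rho$ to $\Omega$. This pays for the lost mark and for the factor $(1+\rho)^{qN}\le e^{qN\rho}$ in the bound on $|Z|$.

*Step iv): counting.* All remaining contributions to $\Omega$ and $\mathcal N$ come from one side of the mirror. They occur twice in one of $\mathcal D^L,\mathcal D^R$ and not at all in the other. Together with Steps ii) and iii), this gives the inequality for $\mathcal G$.

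Step ii) removes every cut edge with $\zeta_e\neq1$ from the count $\mathcal N$. Step iii) replaces a mark, which counts $5$, by at most four such edges. At least one of these events occurs, so the inequality for $\mathcal N$ is strict. ∎

**Lemma 2.4.** *If $\mathcal N(\mathcal D)=0$, then $\mathcal G(\mathcal D)\le{\rm tr}\,e^{-\beta H(\phi)}+o(1)$ as $m\to\infty$, uniformly in $\mathcal D$.*

**Proof.** Now $\zeta\equiv1$ and $\Omega=\frac12\sum_xh_x$. Index the selected modes by $\alpha=(x,\sigma,w)$, and write $h_\alpha=h_x$.

Absorb the on-site term into the Gaussian expectation by (2.4). By (2.8), each $\alpha$ contributes a factor $1-h_\alpha$ to the determinant. It also adds to the covariance the rank one matrix

$$-\frac{ih_\alpha}{1-h_\alpha}\,u_wu_w^*,\qquad u_w=\sqrt{8/m}\;\mathsf Cf_w .$$

The vector $u_w$ is supported in $w$, and $|u_w(k)|\le1$. The added covariance is that of $u_w\xi_\alpha$, where the $\xi_\alpha,\bar\xi_\alpha$ are independent pairs with $\langle\xi_\alpha\bar\xi_\alpha\rangle=-ih_\alpha/(1-h_\alpha)$. Hence

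$$|Z(\mathcal D)|\le\sum_{\mathcal S}|G_{\mathcal S}|\prod_{\alpha\in\mathcal S}h_\alpha\prod_{\alpha\notin\mathcal S}(1-h_\alpha),\tag{2.11}$$

where $\mathcal S$ runs over the sets of selected modes, and $G_{\mathcal S}$ is the coefficient of $\prod_{\alpha\in\mathcal S}\xi_\alpha\bar\xi_\alpha$ in the $\psi$-expectation of $\prod_ke^{-\epsilon H(\psi_k+u(k)\xi)}$.

To estimate $G_{\mathcal S}$, set the variables outside $\mathcal S$ to zero. Expand the $k$-th factor as $\sum_J\xi^JR_{k,J}(\psi_k)$, where $\xi^J$ is a monomial of degree $|J|$. The operator $R=R_{k,\emptyset}$ equals $1-\epsilon H+O(\epsilon^2)$.

Let $s_k$ be the number of elements of $\mathcal S$ in the window containing $k$. Only monomials $m_I$ involving one of these $s_k$ modes contribute to $J\neq\emptyset$. Each of their $|I|$ variables is either kept or replaced by a $\xi$, and every monomial has norm at most one. By (1.2),

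$$\sum_{J\ne\emptyset}2^{|J|}\,\|R_{k,J}\|\le\epsilon Ws_k+O(\epsilon^2).$$

The terms contributing to $G_{\mathcal S}$ have $\sum_k|J_k|=2|\mathcal S|$. Use (2.7) and Hölder's inequality for the norm $\|O\|_M=({\rm tr}\,|O|^M)^{1/M}\le\|O\|$. This gives

$$4^{|\mathcal S|}\,|G_{\mathcal S}|\le\prod_{k=1}^M\big(\|R\|_M+\epsilon Ws_k+O(\epsilon^2)\big)=e^{\tau W|\mathcal S|}\,\big({\rm tr}\,e^{-\beta H}+o(1)\big).$$

In the last step we used $\|R\|_M=1+O(\epsilon)$ and $\|R\|_M^M\to{\rm tr}\,e^{-\beta H}$.

By (2.6), $e^{\tau W}<2$. So $|G_{\mathcal S}|\le2^{-|\mathcal S|}({\rm tr}\,e^{-\beta H}+o(1))$. The sum (2.11) is therefore at most ${\rm tr}\,e^{-\beta H}+o(1)$ times

$$\prod_\alpha(1-h_\alpha/2)\le e^{-qN\Omega}.\qquad∎$$

**Proof of Theorem 1.4.** We use the extremal argument of [7, 12, 2]. For fixed $m$, the function $\mathcal G$ is continuous on the compact set of decorated configurations. Among its maximizers choose one with the least $\mathcal N$. If $\mathcal N>0$, the two configurations of Lemma 2.3 are again maximizers, and one of them has smaller $\mathcal N$. So $\mathcal N=0$, and Lemma 2.4 gives

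$$\max\mathcal G\le\max_{\phi'}\,{\rm tr}\,e^{-\beta H(\phi')}+o(1).$$

Apply this to the given $\phi$, with $\zeta\equiv1$, $h\equiv0$ and $\mathcal Q=\mathcal P$. For this configuration

$$qN\,\Omega=2^{-17}q\,\beta\,\tau^3\sum_{p\in\mathcal P}|t_p|\,(1+\cos\Phi_p).$$

Letting $m\to\infty$ and using (2.6) proves (1.3) for $\beta<\infty$. The case $\beta=\infty$ follows by taking the limit.

On the torus, classify a plaquette by its two directions $i<j$ and by the parities of the coordinates $x_i,x_j$ of its lowest corner. This gives $2d(d-1)$ sets $\mathcal P$, each satisfying the hypothesis for the family of coordinate reflections. Averaging (1.3) over them gives (1.4). ∎

**Remarks:**

*a) Magnetic field energy.* On the torus, add the term $-K\sum_p\cos\Phi_p$ to $F_\beta$. For $K>0$ it favors zero flux. If $K<c$, then (1.4) forces flux $\pi$ through every plaquette of a minimizer, and Theorem 1.3 fixes the remaining fluxes. So $\phi^c$ stays the unique minimizer for a range of $K>0$ that does not shrink with the volume, at every interaction strength.

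*b) Perturbations without reflection positivity.* Add to $H$ a self-adjoint operator of norm at most $\delta|\Lambda|$. Examples are a small chemical potential, weak disorder, or a weak interaction of the wrong sign. Each free energy changes by at most $\delta|\Lambda|$. Hence every minimizer of the perturbed problem on the torus satisfies

$$|\Lambda|^{-1}\sum_p(1+\cos\Phi_p)\le2\delta/c .$$

*c) Domains without symmetry.* Let $\phi$ be a minimizer for the Hubbard model on any finite subset of $\mathbb Z^d$, with $|t_{xy}|=t$. Let $\Delta$ be a cube of even side $\ell\ge4$ contained in this set. Then

$$\sum_{p\subset\Delta}(1+\cos\Phi_p)\le C_d\,\frac tc\,\ell^{d-1},$$

with $C_d$ depending only on $d$. Indeed, detaching $\Delta$ and closing it into a torus changes $H$ by $O(t\ell^{d-1})$ in norm, and makes the free energy additive. Now compare $\phi$ with the configuration that is canonical in $\Delta$ and unchanged elsewhere, and use (1.4). For free fermions a related estimate on open boxes is [6, Corollary 4.1].

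## 3 Examples and Discussions

*1. The graphs of Macris and Nachtergaele.* Their assumption A1 is B1. Assumption A2 asks for a basic set $\mathcal C$ of circuits, whose fluxes determine all others, and for reflections of the weighted graph with two properties. Each member of $\mathcal C$ is symmetric for one of the reflections, and each reflection maps to itself every member of $\mathcal C$ that it cuts.

We read A2 with two conventions that the proof in [2] uses. An edge crossing a reflection plane joins a site to its image, and the reflections permute $\mathcal C$. For the interactions admitted in [2], these reflections are mirrors.

To derive B2, suppose that a circuit $\gamma_0$ is cut by none of them. For each reflection call $L$ the side containing $\gamma_0$, and fix a site $o$ of $\gamma_0$. Folding onto $L$ brings every site that it moves strictly closer to $o$. So some composition $f$ of foldings maps $\Lambda$ into the intersection of all the sets $L$, while fixing $\gamma_0$.

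Each folding sends a member of $\mathcal C$ either to another member or to a walk that retraces itself. The image of $f$ contains no member of $\mathcal C$, because each member is cut. Hence $f$ sends all of them to walks that retrace themselves.

Now take $\phi$ with nonzero flux through $\gamma_0$. Put $\phi'_{xy}=\phi_{f(x)f(y)}$, or $0$ if $f(x)=f(y)$. Then $\phi'$ has zero flux through all of $\mathcal C$, but not through $\gamma_0$. This is impossible for a basic set, so B2 holds.

Theorem 1.3 therefore excludes non-canonical minimizers in the setting of [2]. For $H_{\rm int}=0$ every reflection as above is a mirror, so $\phi^c$ is canonical on every admissible $\mathcal C$. Thus all choices of $\mathcal C$ define the same flux configuration.

*2. Lattices.* Assumption B2 is checked by deleting the cut edges. For the square lattice on a cylinder of even circumference, only disjoint paths remain. The same is true of the hexagonal lattice on a cylinder with mirrors perpendicular to a family of edges. It is also true of hypercubic lattices with even periods in all directions but one. In each case Theorem 1.3 determines all fluxes, including those that wind around the cylinder.

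Theorem 1.4 allows anisotropic or dimerized moduli compatible with the mirrors. It also applies to the squares of the square-octagon lattice, on a torus with sides parallel to theirs.

*3. Sharpness.* We have not tried to optimize the factor $2^{-17}$. The form of the bound is correct in two limiting regimes. Take a fixed torus with all sides greater than $4$.

For free fermions with hopping matrix $\mathsf T$, one has ${\rm Tr}\,e^{-\beta H}=\det(2\cosh\frac\beta2\mathsf T)^q$. Expanding at high temperature gives

$$F_\beta(\phi)-F_\beta(\phi^c)=\frac{q\beta^3}{24}\sum_p|t_p|\,(1+\cos\Phi_p)+O(\beta^5),$$

which matches (1.3) up to the constant.

For the Hubbard model at $\beta=\infty$ and $U\gg t$, the effective Hamiltonian on the singly occupied states does not depend on $\phi$ before fourth order in $t$. So the left side of (1.4) is $O(t^4/U^3)$, which is the order of $c$.

*4. What is not proved.* The volume-independent bound needs two mirrors through each square. For hexagons, and for the plaquettes of a cylinder, we obtain uniqueness but no such bound. Exact optimality of flux $\pi$ on a box with free boundary in all directions is not settled here. Remark c) gives it only up to a boundary term.
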